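\documentclass{amsart}
\title{The inconsistency of minimal generic hugeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\rest}{\restriction}

\begin{document}

\begin{abstract}
We prove in ZFC that no successor cardinal is minimally generically huge. More generally, no $\kappa^+$-c.c.\ forcing can make $\kappa$ generically huge with target $\kappa^+$. In particular, there is no normal, fine, countably complete, $\omega_2$-saturated ideal on $[\omega_2]^{\omega_1}$.
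\end{abstract}

\maketitle

\section{Introduction}

Generic large cardinal axioms call for elementary embeddings like those that characterize conventional large cardinals, but they allow the embeddings to live in forcing extensions. The critical point can then be as small as $\omega_1$, and Foreman \cite{potent,handbook} has advocated such axioms as a way of deciding the Continuum Hypothesis and other problems left open by ZFC. In this note we refute one of his model axioms, minimal generic hugeness \cite[\S11.4]{handbook}.

We use the terminology of Eskew \cite{incompat}. A cardinal $\kappa$ is \emph{$\bbP$-generically huge with target $\lambda$} if every $\bbP$-generic extension $V[G]$ has an elementary embedding $j : V \to M$ with critical point $\kappa$, such that $j(\kappa) = \lambda$, $M$ is transitive, and $M^{\lambda} \cap V[G] \subseteq M$. As usual, $j$ and $M$ are classes of $V[G]$. Asking instead for closure under sequences of length $j^n(\kappa)$, or of length less than $j(\kappa)$, gives generic \emph{$n$-hugeness} and generic \emph{almost-hugeness}, respectively. When $\kappa = \mu^+$, the word \emph{minimally} indicates that $\bbP$ is $\col(\mu,\kappa)$, the set of functions from ordinals below $\mu$ into $\kappa$ under end-extension. Our main result is the following.

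\begin{theorem}
\label{main}
If $\bbP$ is $\kappa^+$-c.c., then $\kappa$ is not $\bbP$-generically huge with target $\kappa^+$.
\end{theorem}

\begin{corollary}
\label{minimal}
No successor cardinal is minimally generically huge, and hence none is minimally generically $n$-huge for any $n \geq 1$.
\end{corollary}

No cardinal arithmetic is assumed. These results give negative answers to the two open problems stated in \cite[\S3]{incompat}: whether some successor cardinal can be minimally generically huge, and whether $\omega_1$ can be generically huge with target $\omega_2$ by an $\omega_2$-c.c.\ forcing. The second problem appears for arbitrary successor cardinals, in the language of ideals, in \cite[\S3]{rims}.

Earlier work set two of these axioms against each other. Woodin showed that minimal generic 3-hugeness of $\omega_1$ contradicts minimal generic hugeness of $\omega_3$ (see \cite[p.\ 1126]{handbook}), and Eskew \cite{axioms} extended this to other pairs. The closest result is \cite[Theorem 1]{incompat}. It says that if a regular $\kappa$ is generically $n$-huge with target $\lambda$ by a nontrivial strongly $\lambda$-c.c.\ forcing and $0<m\leq n$, then no $\kappa$-closed forcing adds an elementary embedding of $V$ into a transitive class with critical point $\kappa^{+m}$. (A forcing is \emph{strongly $\lambda$-c.c.} if it is $\lambda$-c.c.\ and adds no branch to a $\lambda$-Suslin tree.) It follows that $\kappa$ and $\kappa^+$ are never both minimally generically huge. Theorem \ref{main} shows that for $\lambda = \kappa^+$ the hypothesis on $\kappa$ is contradictory by itself, already for $n=1$ and with the ordinary chain condition. For larger targets that hypothesis can hold, and there we add nothing to Eskew's theorem.

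Known consistency results, each relative to a huge cardinal, show that Theorem \ref{main} is sharp in three directions. Hugeness cannot be replaced by almost-hugeness, since Eskew and Hayut \cite{dense} built a model in which every successor of a regular cardinal is minimally generically almost-huge. The target cannot be raised, since in Magidor's model \cite{magidor}, $\omega_1$ is generically huge with target $\omega_3$ by an $\omega_3$-c.c.\ forcing. The chain condition cannot be dropped, since in Kunen's model \cite{kunen}, $\omega_1$ is generically huge with target $\omega_2$.

Theorem \ref{main} and Corollary \ref{minimal} are proved in \S\ref{canon}. We show that in the target model, the ordinals below $\kappa^+$ of $V$-cofinality $\kappa$ cannot be split by a set that is invariant under the canonical functions. We then reflect this statement to $\kappa$ and show that its reflection is false. The device of placing a large piece of $V$ inside the target model and reflecting comes from Cox and Eskew \cite{coxeskew} and from \cite{incompat}. We also adapt a counting argument of Jech and Prikry \cite{jechprikry} and an argument of Shelah \cite{shelah}, at the places indicated below. In \S\ref{ideals} we draw conclusions about saturated ideals. We write $\ot(x)$ for the order type of a set of ordinals and $f[x]$ for a pointwise image, and $\mathrm{ZFC}^-$ denotes ZFC without the Power Set Axiom.

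\section{Generic huge embeddings and canonical functions}
\label{canon}

Suppose $\theta$ is regular and uncountable and $\theta \leq \zeta < \theta^+$. For a bijection $e : \theta \to \zeta$, define $f_e : \theta \to \theta$ by $f_e(\gamma) = \ot(e[\gamma])$. If $\theta \leq \xi \leq \zeta$ and $e' : \theta \to \xi$ is a bijection, then $e'[\gamma] = e[\gamma] \cap \xi$ for all $\gamma$ in a club. In particular, modulo the club filter $f_e$ depends only on $\zeta$. It is the $\zeta^{\mathrm{th}}$ \emph{canonical function}.

Call a function $F$ with domain $\theta$ \emph{invariant} if for every $\zeta<\theta^+$ of cofinality $\theta$ and some (equivalently, every) bijection $e : \theta \to \zeta$, we have
\[ F(f_e(\gamma)) = F(\gamma) \quad \text{for all $\gamma$ in a club.} \]
Call a subset of $\theta$ \emph{invariant} if its characteristic function is. For example, the cofinality function is invariant: if $c : \theta \to \zeta$ is increasing and cofinal, then $c[\gamma]$ is a cofinal subset of $e[\gamma]$ for all $\gamma$ in a club. Finally, call $S \subseteq \theta$ \emph{ergodic} if for every invariant $B \subseteq \theta$, at least one of $S \cap B$ and $S \setminus B$ is nonstationary.

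Assume from now on that Theorem \ref{main} fails for $\kappa$ and $\bbP$. Put $\lambda = \kappa^+$. Let $G \subseteq \bbP$ be generic, and let $j : V \to M \subseteq V[G]$ have critical point $\kappa$, with $j(\kappa) = \lambda$ and $M^\lambda \cap V[G] \subseteq M$. Being the critical point, $\kappa$ is regular and uncountable in $V$. We will use the following standard consequences of the closure of $M$ and the $\lambda$-c.c.
\begin{enumerate}[(a)]
\item\label{agree} The models $V$, $V[G]$ and $M$ agree that $\lambda$ is regular. They also agree on the value of $\lambda^+$ and on which ordinals have cofinality $\lambda$. Thus $j(\lambda) = \lambda^+$.
\item\label{closed} $M$ and $V[G]$ have the same $H_{\lambda^+}$. So they agree on which subsets of $\lambda$ are stationary, invariant or ergodic. Also, $j \rest X \in M$ for every $X \in H_{\lambda^+}^V$.
\item\label{clubs} If $p$ forces that $\dot C$ is a club in $\lambda$, then there is a club in $V$ that $p$ forces to be contained in $\dot C$. In particular, stationary subsets of $\lambda$ are preserved.
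\item\label{cover} Every subset of $V$ that has size less than $\lambda$ in $V[G]$ is covered by a set in $V$ of size at most $\kappa$ in $V$.
\end{enumerate}
Let
\[ E = \{ \gamma<\lambda : \cf^V(\gamma) = \kappa \} \quad\text{and}\quad \delta = \sup j[\lambda]. \]
By (\ref{agree}), $j(E)$ is the set of ordinals below $\lambda^+$ of cofinality $\lambda$, and $\delta<\lambda^+$. We have $\delta \in j(C)$ for every club $C \subseteq \lambda$ in $V$.

In $V$, fix a sequence $\vec e = \la e_\zeta : \lambda \leq \zeta < \lambda^+ \ra$ of bijections $e_\zeta : \lambda \to \zeta$. For $\lambda \leq \zeta<\lambda^+$, put
\[ Y_\zeta = j(e_\zeta)[\delta] = \bigcup_{\gamma<\lambda} j(e_\zeta[\gamma]) \quad\text{and}\quad h(\zeta) = \ot(Y_\zeta) = j(f_{e_\zeta})(\delta). \]
Note that $Y_\zeta$ is the union of all sets $j(z)$, where $z \subseteq \zeta$ belongs to $V$ and has size at most $\kappa$ there. So $j[\zeta] \subseteq Y_\zeta$, and $Y_\xi = Y_\zeta \cap j(\xi)$ for $\lambda \leq \xi<\zeta$. If $\cf(\zeta) = \lambda$, then each such $z$ is bounded in $\zeta$. It follows that $\zeta \leq h(\zeta)<\lambda^+$ for all $\zeta$, and
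\begin{equation}
\label{continuity}
h(\zeta) = \sup \{ h(\xi) : \lambda \leq \xi<\zeta \} \quad \text{whenever } \zeta>\lambda \text{ and } \cf(\zeta) = \lambda.
\end{equation}
Since $h$ is a sequence of length $\lambda^+$, the closure of $M$ does not immediately give the next lemma.

\begin{lemma}
\label{hinM}
$h \in M$.
\end{lemma}

\begin{proof}
In $V$, fix surjections $t_\eta : \kappa \to \eta$ for $0<\eta<\lambda$. The sequence of these is in $M$. In this proof, clubs in $\lambda$ are understood not to contain $0$.

Suppose $\lambda \leq \zeta<\lambda^+$ and $e : \lambda \to \zeta$ is a bijection in $M$. For $0<\beta<\gamma<\lambda$, let $\pi^e_{\beta\gamma} : f_e(\beta) \to f_e(\gamma)$ be the increasing map that corresponds to the inclusion of $e[\beta]$ in $e[\gamma]$. Code its range by the set
\[ A^e_{\beta\gamma} = t_{f_e(\gamma)}^{-1}[\ran \pi^e_{\beta\gamma}] \subseteq \kappa. \]
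For a club $C \subseteq \lambda$, let
\[ R^e_C = \{ A^e_{\beta\gamma} \cap a : \beta<\gamma \text{ are in } C \text{ and } a<\kappa \}. \]
By (\ref{clubs}), whenever $e$ and $C$ are as above and belong to $M$,
\begin{equation}
\label{thin}
\text{there is a club } C' \subseteq C \text{ in } V \text{ such that } e[\gamma] = e_\zeta[\gamma] \text{ for all } \gamma \in C'.
\end{equation}
For such a $C'$, we have $\pi^e_{\beta\gamma} = \pi^{e_\zeta}_{\beta\gamma}$ for all $\beta<\gamma$ in $C'$, and $R^{e_\zeta}_{C'} \subseteq R^e_C$.

Working in $V$, let $R$ be the union of the sets $R^{e_\zeta}_{\lambda \setminus \{0\}}$ for $\lambda \leq \zeta<\lambda^+$. Each of them has size at most $\lambda$, so there is an injection $\sigma : R \to \lambda^+$. Still in $V$, let $m(\zeta)<\lambda^+$ be the least ordinal $\xi$ such that $\sigma[R^{e_\zeta}_C] \subseteq \xi$ for some club $C$. For an ordinal $\xi$, let $\bar\jmath(\xi)$ be the least ordinal that includes $j[\xi]$ as a subset. Thus $\bar\jmath(\xi) \leq j(\xi) < \bar\jmath(\xi')$ whenever $\xi<\xi'$.

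\begin{claim}
\label{stages}
$\bar\jmath \circ m \in M$.
\end{claim}
\begin{proof}
Members of $R$ are bounded subsets of $\kappa$, so they are fixed by $j$. Hence $R \subseteq j(R)$, and $j(\sigma)(r) = j(\sigma(r))$ for $r \in R$. We show that $\bar\jmath(m(\zeta))$ is the least ordinal $\xi$ with the following property in $M$: there are a bijection $e : \lambda \to \zeta$ and a club $C \subseteq \lambda$ such that $R^e_C \subseteq j(R)$ and $j(\sigma)[R^e_C] \subseteq \xi$. This defines $\bar\jmath \circ m$ in $M$.

The ordinal $\bar\jmath(m(\zeta))$ has the property, as witnessed by $e_\zeta$ and a club that witnesses the value of $m(\zeta)$. Conversely, suppose $e$ and $C$ witness the property for $\xi$, and take $C'$ as in (\ref{thin}). If $\xi_0<m(\zeta)$, then by the minimality of $m(\zeta)$, there is $r \in R^{e_\zeta}_{C'}$ with $\sigma(r) \geq \xi_0$. Since $r \in R^e_C$, we get $j(\xi_0) \leq j(\sigma)(r)<\xi$. So $\bar\jmath(m(\zeta)) \leq \xi$.
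\end{proof}

\emph{Case 1: The range of $m$ is unbounded in $\lambda^+$.}
In $V$, let $\la x_i : i<\lambda^+ \ra$ be the increasing enumeration of $\ran(m) \setminus \lambda$, and let $\zeta_i = \sup_{n<\omega} x_{i+n}$. The sequence $\la \bar\jmath(x_i) : i<\lambda^+ \ra$ is the increasing enumeration of $\ran(\bar\jmath \circ m) \setminus \delta$, so it is in $M$ by Claim \ref{stages}. Since $\la x_{i+n} : n<\omega \ra \in V$,
\[ j(\zeta_i) = \sup_{n<\omega} j(x_{i+n}) = \sup_{n<\omega} \bar\jmath(x_{i+n}). \]
Thus $\la j(\zeta_i) : i<\lambda^+ \ra \in M$. Now $j[\zeta_i]$ is the image of $j[\lambda]$ under $j(e_{\zeta_i}) = j(\vec e\,)_{j(\zeta_i)}$. Taking the union over $i$, we get $j[\lambda^+] \in M$, and so $j \rest \lambda^+ \in M$. Since $h(\zeta)$ is the order type of $j(\vec e\,)_{j(\zeta)}[\delta]$, it follows that $h \in M$.

\emph{Case 2: The range of $m$ is bounded by some $\xi^*<\lambda^+$.}
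In $V$, let $R_0 = \sigma^{-1}[\xi^*]$, let $\rho : R_0 \to \lambda$ be an injection, and let
\[ \calA = \{ A \subseteq \kappa : A \cap a \in R_0 \text{ for all } a<\kappa \}. \]
We count $\calA$ in the manner of Jech and Prikry \cite{jechprikry}. Given $A \in \calA$, choose $\gamma<\lambda$ such that $\rho(A \cap a)<\gamma$ for all $a<\kappa$. Since $A = j(A) \cap \kappa$, elementarity gives $A \in j(R_0)$ and $j(\rho)(A)<j(\gamma)<\delta$. So in $V[G]$, $j(\rho)$ maps $\calA$ injectively into $\delta$. As $\lambda^+$ is preserved, $|\calA| \leq \lambda$ in $V$.

Let $\Pi \in V$ be the set of increasing enumerations of the sets $t_\eta[A]$, for $0<\eta<\lambda$ and $A \in \calA$. By (\ref{closed}), $j \rest \Pi$ and $j \rest \lambda$ are in $M$. For each $\zeta$, $M$ contains a bijection $e : \lambda \to \zeta$ and a club $C$ such that $\pi^e_{\beta\gamma} \in \Pi$ for all $\beta<\gamma$ in $C$. Indeed, $e_\zeta$ and a club witnessing the value of $m(\zeta)$ will do. Given any such $e$ and $C$, the model $M$ can form the commutative system of increasing maps
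\[ j(\pi^e_{\beta\gamma}) : j(f_e(\beta)) \to j(f_e(\gamma)), \quad \text{for } \beta<\gamma \text{ in } C. \]
Its direct limit is unchanged when we restrict to a club $C'$ as in (\ref{thin}). The restricted system is isomorphic to the system of inclusions $j(e_\zeta[\beta]) \subseteq j(e_\zeta[\gamma])$, whose limit is $Y_\zeta$. So the direct limit has order type $h(\zeta)$, whichever $e$ and $C$ are chosen. This defines $h$ in $M$.
\end{proof}

\begin{lemma}
\label{ergodic}
In $M$, the set $E$ is invariant and ergodic.
\end{lemma}

\begin{proof}
In $V$, $E$ is invariant because the cofinality function is. By (\ref{agree}) and (\ref{closed}), the same bijections and clubs witness its invariance in $M$.

\begin{claim}
\label{constant}
In $V$, for every invariant function $F$ with domain $\lambda$, there is a club $C$ such that $F$ is constant on $E \cap C$.
\end{claim}
\begin{proof}
By Lemma \ref{hinM}, the club
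\[ D = \{ \zeta : \lambda<\zeta<\lambda^+ \text{ and } h(\xi)<\zeta \text{ whenever } \lambda \leq \xi<\zeta \} \]
belongs to $M$. Let $\zeta \in D \cap j(E)$. Then $\zeta$ has cofinality $\lambda$, so $h(\zeta) = \zeta$ by (\ref{continuity}). In $V$, there is a club $C_\zeta$ on which $F \circ f_{e_\zeta}$ agrees with $F$. Since $\delta \in j(C_\zeta)$,
\[ j(F)(\zeta) = j(F)(h(\zeta)) = j(F)\big(j(f_{e_\zeta})(\delta)\big) = j(F)(\delta). \]
So $j(F)$ is constant on $j(E) \cap D$, and the claim follows by elementarity.
\end{proof}

Now suppose $B \subseteq \lambda$ is invariant in $M$, or equivalently in $V[G]$. Let $\dot B$ be a name for $B$, and let $p \in G$ force that $\dot B$ is invariant. In $V$, define
\[ F(\gamma) = \{ q \leq p : q \Vdash \check\gamma \in \dot B \} \quad \text{for } \gamma<\lambda. \]
If $\zeta<\lambda^+$ has cofinality $\lambda$, then by (\ref{clubs}), there is a club in $V$ all of whose members $\gamma$ satisfy $p \Vdash (\gamma \in \dot B \leftrightarrow f_{e_\zeta}(\gamma) \in \dot B)$. For these $\gamma$ we have $F(\gamma) = F(f_{e_\zeta}(\gamma))$. So $F$ is invariant in $V$, and by Claim \ref{constant} it is constant on $E \cap C$ for some club $C$. Since $\gamma \in B$ if and only if $F(\gamma)$ meets $G$, the set $E \cap C$ is either contained in $B$ or disjoint from it.
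\end{proof}

In order to reflect Lemma \ref{ergodic}, we must record where $E$ comes from in a way that makes no mention of $V$. Let $\theta$ be regular and uncountable. Consider a triple $(\alpha,T,\vec s\,)$, where $\omega \leq \alpha<\theta$, $T \subseteq \theta$, and $\vec s = \la s_\gamma : 0<\gamma<\theta \ra$ is a sequence of surjections $s_\gamma : \alpha \to \gamma \times \gamma$. Say that a transitive set $N$ is \emph{suitable} for the triple if $N \models \mathrm{ZFC}^-$, $\{\theta, T,\vec s\,\} \subseteq N$, and
\[ N \models \text{``$\alpha$ is regular, $\theta = \alpha^+$, every set has size $\leq \theta$, and $T = \{\gamma<\theta : \cf(\gamma) = \alpha\}$.''} \]
Call the triple a \emph{$\theta$-frame} if for every $\zeta$ with $\theta \leq \zeta<\theta^+$, there is a bijection $b : \theta \to \zeta$ with the following property: for every club $C \subseteq \theta$, some suitable $N$ has among its elements both $b$ and a club subset of $C$.

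In a $\theta$-frame, $T$ is stationary. For if $N$ is suitable and $C' \in N$ is a club, then the element of $C'$ with index $\alpha$ has cofinality $\alpha$ in $N$, and so it lies in $T$.

\begin{lemma}
\label{split}
If $(\alpha,T,\vec s\,)$ is a $\kappa$-frame in $V$, then $E \subseteq j(T)$, and $j(T) \setminus E$ is stationary in $V[G]$.
\end{lemma}

\begin{proof}
In $V$, choose bijections $b_\xi : \kappa \to \xi$ for $\kappa \leq \xi<\lambda$ as in the definition of a frame, and write $f_\xi$ for $f_{b_\xi}$. Let $s = j(\vec s\,)_\kappa$, which maps $\alpha$ onto $\kappa \times \kappa$.

Suppose $N \in V$ is suitable. Then $j(N)$ is a transitive model of $\mathrm{ZFC}^-$ that contains $s$, in which $\alpha$ is regular and $\lambda = \alpha^+$, and
\begin{equation}
\label{jT}
j(T) = \{ \gamma<\lambda : \cf^{j(N)}(\gamma) = \alpha \}.
\end{equation}
Moreover, $N \subseteq j(N)$. This is because every element of $N$ can be recovered from the transitive collapse of some relation $Q \subseteq \kappa \times \kappa$ in $N$, and $Q = j(Q) \cap (\kappa \times \kappa) \in j(N)$.

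The following claim adapts Shelah's proof \cite{shelah} that a regular cardinal whose successor is preserved must get the same cofinality as its new cardinality.

\begin{claim}
\label{kappa}
$\kappa \in j(T)$.
\end{claim}
\begin{proof}
Suppose not. Then by (\ref{jT}), $\cf^{j(N)}(\kappa)<\alpha$ for every suitable $N \in V$. For $i<\alpha$, $\kappa \leq \xi<\lambda$, and a club $C \subseteq \kappa$ in $V$, say that $i$ \emph{catches} $(\xi,C)$ if $(\gamma,f_\xi(\gamma)) \in s[i]$ for unboundedly many $\gamma \in C$.

Every pair $(\xi,C)$ is caught by some $i$. To see this, take a suitable $N$ containing $b_\xi$ and a club $C' \subseteq C$. Then $f_\xi$ and $C'$ are in $j(N)$. In $j(N)$, choose a cofinal $x \subseteq C'$ of order type less than $\alpha$. Since $\alpha$ is regular in $j(N)$, there is $i<\alpha$ such that $(\gamma,f_\xi(\gamma)) \in s[i]$ for all $\gamma \in x$.

Next, for each $\xi$ there is a single $i(\xi)<\alpha$ that catches $(\xi,C)$ for all clubs $C \subseteq \kappa$ in $V$. Otherwise, in $V[G]$ choose for each $i<\alpha$ a club $C_i \in V$ such that $i$ does not catch $(\xi,C_i)$. By (\ref{cover}), these clubs all belong to a family of at most $\kappa$ clubs in $V$. A diagonal intersection of this family is a club $C \in V$ such that each $C \setminus C_i$ is bounded in $\kappa$. But then no $i$ catches $(\xi,C)$.

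Since $\lambda$ is regular in $V[G]$, there are $i<\alpha$ and $\zeta$ with $\kappa<\zeta<\lambda$ such that
\[ X = \{ \xi : \kappa \leq \xi<\zeta \text{ and } i(\xi) = i \} \]
has order type at least $\alpha$. Take a suitable $N$ with $b_\zeta \in N$. For $\gamma<\kappa$ and $\eta<f_\zeta(\gamma)$, let $\varphi(\gamma,\eta)$ be the element of $b_\zeta[\gamma]$ with index $\eta$ in the increasing enumeration. Then $\varphi \in N \subseteq j(N)$.

Let $\xi \in X$. For all $\gamma$ in some club in $V$, we have $\xi \in b_\zeta[\gamma]$ and $b_\zeta[\gamma] \cap \xi = b_\xi[\gamma]$, so that $\varphi(\gamma,f_\xi(\gamma)) = \xi$. As $i = i(\xi)$, one of these pairs $(\gamma,f_\xi(\gamma))$ is in $s[i]$. Therefore $X \subseteq \varphi[s[i]]$. But in $j(N)$, the set $\varphi[s[i]]$ has size less than the cardinal $\alpha$, so its order type is less than $\alpha$. This is a contradiction.
\end{proof}

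Now let $\xi \in E$, and take a suitable $N$ with $b_\xi \in N$. The cofinality of $\xi$ in $N$ is at most $\kappa$, and it is at least $\cf^V(\xi) = \kappa$. So $N$ contains an increasing, continuous, cofinal map $c : \kappa \to \xi$. Since $c \in j(N)$, Claim \ref{kappa} and (\ref{jT}) give
\[ \cf^{j(N)}(\xi) = \cf^{j(N)}(\kappa) = \alpha. \]
Thus $\xi \in j(T)$, which proves $E \subseteq j(T)$.

Furthermore, if $\gamma \in T$, then $\gamma$ is a limit ordinal and $\gamma = j(\gamma) \in j(T)$. Hence
\[ \cf^{j(N)}(c(\gamma)) = \cf^{j(N)}(\gamma) = \alpha, \quad\text{while}\quad \cf^V(c(\gamma)) \leq \gamma<\kappa. \]
This shows that $c[T] \subseteq j(T) \setminus E$. Given a club $D \subseteq \lambda$ in $V$, we may choose $\xi \in E$ to be a limit point of $D$. Then $c^{-1}[D]$ is a club in $\kappa$ that lies in $V$, so it meets $T$. Thus $j(T) \setminus E$ meets every club from $V$, and by (\ref{clubs}) it is stationary in $V[G]$.
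\end{proof}

We can now finish the proof of Theorem \ref{main}. In $V$, choose a sequence $\vec u$ of surjections $u_\gamma : \kappa \to \gamma \times \gamma$, for $0<\gamma<\lambda$. Then $(\kappa,E,\vec u\,)$ is a $\lambda$-frame in $M$, with the bijections $e_\zeta$ as witnesses. To see this, let $\lambda \leq \zeta<\lambda^+$ and let $C \in M$ be a club in $\lambda$. By (\ref{clubs}), there is a club $C' \subseteq C$ in $V$. In $V$, take $N \prec H_{\lambda^+}$ of size $\lambda$ such that $\lambda \cup \{\lambda,E,\vec u,e_\zeta,C'\} \subseteq N$. Then $N$ is transitive and suitable, and $N \in M$ by (\ref{closed}).

Together with Lemma \ref{ergodic}, this shows that $M$ has a $j(\kappa)$-frame whose second component is ergodic. By elementarity, $V$ has a $\kappa$-frame $(\alpha,T,\vec s\,)$ such that $T$ is ergodic. By elementarity again, $j(T)$ is ergodic in $M$. However, $E$ is invariant in $M$ by Lemma \ref{ergodic}. By Lemma \ref{split} and (\ref{clubs}), both $j(T) \cap E = E$ and $j(T) \setminus E$ are stationary in $M$. This contradiction proves Theorem \ref{main}.

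\begin{proof}[Proof of Corollary \ref{minimal}]
Suppose $\kappa = \mu^+$ and $\bbP = \col(\mu,\kappa)$ forces an embedding $j : V \to M \subseteq V[G]$ witnessing generic hugeness. It suffices to show that $|\bbP| = \kappa$ and $j(\kappa) = \kappa^+$.

Since $j(\mu) = \mu$, $\mu$ is a cardinal in $M$, and hence in $V[G]$. If $\mu$ were singular, then $\bbP$ would collapse it. Indeed, fix a set of $\cf(\mu)$ many limit ordinals that is cofinal in $\mu$. By density, each $\xi<\kappa$ is the eventual value of the generic function below one of them. So $\mu$ is regular, and $\bbP$ adds no new sequences of ordinals of length less than $\mu$.

Suppose $\vec x = \la x_a : a<\kappa \ra$ were an injective sequence of elements of ${}^{<\mu}\mu$. Then $x = j(\vec x\,)_\kappa$ would be in $V$, so $x = j(x)$. By elementarity, $x = x_a = j(\vec x\,)_a$ for some $a<\kappa$, contradicting the injectivity of $j(\vec x\,)$. Therefore $\mu^{<\mu} = \mu$, and $|\bbP| = \kappa^{<\mu} = \kappa$. It follows that
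\[ j(\kappa) = (\mu^+)^M = (\mu^+)^{V[G]} = (\kappa^+)^V. \qedhere \]
\end{proof}

\begin{remark}
In the model of Eskew and Hayut \cite{dense}, $\omega_1$ is generically almost-huge with target $\omega_2$ via the generic ultrapower by a dense ideal on $\omega_1$. That embedding is continuous at $\lambda = \omega_2$, so $\delta = j(\lambda)$. Thus $\delta$ belongs to no $j(C)$, and the proof of Lemma \ref{ergodic} cannot begin.
\end{remark}

\section{On the consistency of saturated ideals on $[\lambda]^\kappa$}
\label{ideals}

For cardinals $\kappa<\lambda$, let $[\lambda]^\kappa$ be the set of subsets of $\lambda$ of order type $\kappa$. Suppose $I$ is a normal, fine, $\kappa$-complete, $\lambda$-saturated ideal on $[\lambda]^\kappa$. It is standard (see \cite{handbook} or the introduction to \cite{rims}) that the generic ultrapower $j : V \to M$ obtained by forcing with $\p([\lambda]^\kappa)/I$ is well-founded and closed under $\lambda$-sequences, and that the identity function represents $j[\lambda]$. Thus $j(\kappa) = \ot(j[\lambda]) = \lambda$, and by $\kappa$-completeness the critical point is $\kappa$. So $\kappa$ is generically huge with target $\lambda$ by a $\lambda$-c.c.\ forcing, and Theorem \ref{main} answers the question in \cite[\S3]{rims}:

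\begin{corollary}
\label{noideal}
For no uncountable cardinal $\kappa$ is there a normal, fine, $\kappa$-complete, $\kappa^+$-saturated ideal on $[\kappa^+]^\kappa$.
\end{corollary}

Such ideals can exist as soon as a regular cardinal separates $\kappa$ from $\lambda$. Extending Magidor's result \cite{magidor}, Eskew \cite[\S3]{rims} proved the following. Assume GCH, let $\mu<\kappa<\nu<\lambda$ be regular, and let $\kappa$ be huge with target $\lambda$. Then there is a $\mu$-closed, $\kappa$-c.c.\ poset $\bbP$ such that $\bbP * \dot\col(\nu,{<}\lambda)$ forces that $\kappa = \mu^+$, that $\lambda = \nu^+$, and that there is a normal, fine, $\kappa$-complete, $\lambda$-saturated ideal on $[\lambda]^\kappa$. Combining the two results settles every case below $\aleph_\omega$.

\begin{corollary}
Assume that GCH is consistent with the existence of a huge cardinal, and let $0<m<n<\omega$. Then the existence of a normal, fine, $\omega_m$-complete, $\omega_n$-saturated ideal on $[\omega_n]^{\omega_m}$ is consistent with ZFC if and only if $n \geq m+2$.
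\end{corollary}

\begin{proof}
The case $n = m+1$ is excluded by Corollary \ref{noideal}. If $n \geq m+2$, apply Eskew's theorem with $\mu = \omega_{m-1}$ and $\nu = \kappa^{+(n-m-1)}$. The forcing preserves all cardinals up to $\mu$ and all cardinals in the interval $[\kappa,\nu]$. So in the extension, $\kappa = \omega_m$ and $\lambda = \omega_n$.
\end{proof}

\end{document}
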